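\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the multiplicity one theorem]
{A short proof of the multiplicity one theorem for $(\GL_{n+1}(\R),\GL_n(\R))$}
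\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aizenbud--Gourevitch and Sun--Zhu proved that, for $F=\R$ or $\C$, a
distribution on $\GL_{n+1}(F)$ which is fixed under conjugation by $\GL_n(F)$
is also fixed by transposition. Consequently $(\GL_{n+1}(F),\GL_n(F))$ is a
strong Gelfand pair.

We give a short and elementary proof. Following an idea of Li, Xiao and Yu, we
evaluate the distribution on polynomial multiples of a Gaussian. The theorem
then comes down to the fact that the inverse of a $2\times2$ matrix of
determinant one is a linear function of its entries.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Throughout, $F$ is $\R$ or $\C$, and $\GL_n(F)$ is identified with the subgroup
of $\GL_{n+1}(F)$ formed by the matrices $\mathrm{diag}(g,1)$. Our purpose is
to give a new proof of the following theorem of Aizenbud--Gourevitch \cite{AG}
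and Sun--Zhu \cite{SZ}.

\begin{theoremA}
Let $\xi$ be a distribution on $\GL_{n+1}(F)$. If $\xi$ is fixed under
conjugation by every element of $\GL_n(F)$, then $\xi$ is fixed by the map
$x\mapsto x^t$.
\end{theoremA}

No growth condition is imposed on $\xi$. The Gelfand--Kazhdan criterion turns
Theorem A into the multiplicity one theorem.

\begin{theoremB}
If $\pi$ and $\tau$ are irreducible admissible smooth Fr\'echet
representations of $\GL_{n+1}(F)$ and $\GL_n(F)$ respectively, then the space
$\Hom_{\GL_n(F)}(\pi,\tau)$ is at most one-dimensional.
\end{theoremB}

As in \cite{AG}, these are the Casselman--Wallach representations (so they have
moderate growth), and homomorphisms are continuous.

Our proof of Theorem A quotes two classical facts: the density of the Hermite
functions in the Schwartz space, and the first fundamental theorem of invariant
theory. It treats the two fields together. It uses no induction on $n$, no
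Harish-Chandra descent, no D-modules and no classification of nilpotent orbits.

\subsection{Some related results}

The $p$-adic counterparts of Theorems A and B are proved in \cite{AGRS}. The
archimedean proofs in \cite{AG} and \cite{SZ}, and the uniform proof indicated
in \cite{Aiz}, all begin with induction on $n$ and descent, and then study
distributions supported over the nilpotent cone. In \cite{AG} this study rests
on the integrability theorem for singular supports, a homogeneity theorem, and a
geometric analysis of pairs of nilpotent orbits. In \cite{SZ} the nilpotent
orbits are excluded one at a time, by means of Fourier transforms and estimates
for the eigenvalues of an Euler vector field. That paper also covers other
classical groups. We treat neither those groups nor the $p$-adic case.

The closest work in method is that of Li, Xiao and Yu \cite{LXY}. Their
\emph{Gaussian criterion} \cite[\S3]{LXY} concerns a linear action of a
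connected complex reductive group. It says that an involution fixes all
invariant tempered distributions, provided that it fixes all invariant
polynomials on the cotangent space modulo the moment map ideal. They check this
hypothesis for several families of classical symmetric pairs, using the first
fundamental theorem and matrix identities. We take both the criterion and this
plan from them. Section \ref{sec:red} reproduces their argument, in a form that
also applies over $\R$. See also \cite{LX}, where uniqueness of twisted linear
periods is derived from a symmetry of tempered distributions on a matrix space.

What we add is that the action of $\GL_n(F)$ on $\Mat_{n+1}(F)$ satisfies the
hypothesis of the criterion, and a direct argument which removes the assumption
of temperedness. The latter replaces the general comparison between
distributions and Schwartz distributions in \cite[\S4]{AGHC}, which is used in
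\cite{AG}.

\begin{remark*}
There is a geometric reason to expect the hypothesis to hold. Our moment map
equation is the ADHM equation $[A,B]+IJ=0$ for instantons of rank two
\cite{ADHM,Don}. Transposition of ADHM data corresponds to passing to the dual
bundle (see e.g.\ \cite{Nak}), and a rank two bundle with trivial determinant
is self-dual. Our Key Lemma is an algebraic form of this well-known
self-duality, and the generating function in its proof is a matrix version of
Wilson's formula for the Baker function \cite{Wil}. No result from these papers
is used below.
\end{remark*}

\subsection{Structure of the proof}

Let $G=\GL_n(F)$ act by conjugation on $X=\Mat_{n+1}(F)$, and let $K\subset G$
be the standard maximal compact subgroup.

We first multiply $\xi$ by a compactly supported function of the invariants.
Far from the origin, the support of the product can be moved by $G$ to half its
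distance from the origin. Iterating this shows that the product is a tempered
distribution on $X$.

A tempered distribution $\xi$ is determined by the numbers $\xi(p\,e^{-|x|^2})$,
where $p$ is a polynomial. If $\xi$ is $G$-invariant and changes sign under
transposition, it is enough to take $p$ to be $K$-invariant and to change sign
as well. Moreover, if $p$ lies in the ideal $\fa$ generated by the moment map,
then invariance allows us to replace $p$ by a polynomial of lower degree. So it
suffices to show that transposition fixes every $K$-invariant polynomial modulo
$\fa$. We call this \emph{the algebraic statement}.

Modulo $\fa$, the $K$-invariants are generated by some functions which are
visibly fixed by transposition, together with the coefficients of a single
$2\times2$ matrix $M$ of power series. Transposition fixes these coefficients
because $\det M=1$.

\subsection{Content of the paper}

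Section \ref{sec:prel} contains the notation and the two classical facts.
In section \ref{sec:lin} we pass from the group to tempered distributions on
$X$. In section \ref{sec:red} we reduce to the algebraic statement, which is
proved in section \ref{sec:alg}. Appendix \ref{app:B} recalls the deduction of
Theorem B.

\section{Preliminaries}\label{sec:prel}

\subsection{General notation}

\begin{itemize}
\item A distribution on a manifold is a continuous linear functional on the
space $C_c^\infty$ of complex valued test functions. A distribution on a real
vector space is \emph{tempered} if it extends continuously to the Schwartz
space. The extension is unique, so it inherits all linear symmetries of the
distribution.
\item For a matrix $x$ over $F$, we write $x^t$ for the transpose and
$x^*=\bar x^t$ for the conjugate transpose. Identity matrices are denoted by $1$.
\item For a $2\times 2$ matrix $M$ over a commutative ring put
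$$
\adj M:=-\eps M^t\eps,\quad\text{where }
\eps:=\begin{pmatrix}0&1\\-1&0\end{pmatrix};
\quad\text{thus }
\adj\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}
=\begin{pmatrix}\delta&-\beta\\-\gamma&\alpha\end{pmatrix}.
$$
The map $\adj$ is linear, $\adj 1=1$, and $\adj M=M^{-1}$ whenever $\det M=1$.
\end{itemize}

\subsection{Two classical theorems}

The first theorem follows from the convergence of Hermite expansions in the
Schwartz space; see \cite[Appendix to \S V.3]{RS}.

\begin{theorem}\label{thm:Hermite}
On a Euclidean space, the functions $p(x)e^{-|x|^2}$, with $p$ a polynomial,
are dense in the Schwartz space.
\end{theorem}

The second is the first fundamental theorem of invariant theory; see
\cite[\S5.3]{GW}. We state it for the compact groups, which are Zariski dense in
their complexifications.

\begin{theorem}\label{thm:FFT}
Let $V=\C^n$. The $\mathrm U(n)$-invariant multilinear forms on
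$V^a\times(V^*)^b$ are spanned by complete contractions, that is, by products of
pairings of a vector with a covector in which every argument occurs once. The
same holds for the $\mathrm O(n)$-invariant multilinear forms on $V^a$, with the
pairing $(u,u')\mapsto u^tu'$.
\end{theorem}

\subsection{Specific notation}

Theorem A is trivial for $n=0$, so we assume $n\geq1$.

\begin{itemize}
\item $X:=\Mat_{n+1}(F)$, viewed as a real Euclidean space with
$|x|^2=\tr(xx^*)$. We write its elements in block form
$$
x=\begin{pmatrix}A&v\\ \phi&\lambda\end{pmatrix},
$$
where $A\in\Mat_n(F)$, $v$ is a column, $\phi$ is a row and $\lambda\in F$.
\item $G:=\GL_n(F)$ acts on $X$ by $g\cdot x:=gxg^{-1}$, and
$K:=\{g\in G\mid gg^*=1\}$.
\item $\sigma(x):=x^t$. For a function $f$ and a distribution $\xi$ put
$f^\sigma:=f\circ\sigma$ and $\xi^\sigma(f):=\xi(f^\sigma)$. The map $\sigma$
normalizes the actions of $G$ and of $K$. Both $\sigma$ and $K$ preserve $|x|$.
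\item $\cP$ is the algebra of complex valued polynomial functions on the real
vector space $X$, and $\cP^K$ is the subalgebra of $K$-invariants.
\item We regard $A$ and
$$
B:=A^*,\qquad I:=\begin{pmatrix}v&\phi^*\end{pmatrix},\qquad
J:=\begin{pmatrix}v^*\\-\phi\end{pmatrix}
$$
as matrices with entries in $\cP$. Here $I$ has size $n\times2$ and $J$ has size
$2\times n$.
\item The \emph{moment map} $\mu$ is the upper left $n\times n$ block of
$xx^*-x^*x$. Thus
$$
\mu=AA^*-A^*A+vv^*-\phi^*\phi=[A,B]+IJ.
$$
\item $\fa\subset\cP$ is the ideal generated by the entries of $\mu$.
\item $c:X\to F^{2n+1}$ sends $x$ to the list of the non-leading coefficients of
the polynomials $\det(z-x)$ and $\det(z-A)$. It is invariant under $G$ and under
$\sigma$, and each of its coordinates is homogeneous of positive degree. We put
$\cN:=c^{-1}(0)$.
\end{itemize}

\section{Linearization}\label{sec:lin}
\setcounter{lemma}{0}

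In this section we show that Theorem A follows from its tempered linear version.

\begin{theorem}\label{thm:lin}
Every $G$-invariant tempered distribution on $X$ is fixed by $\sigma$.
\end{theorem}

The link between the two is the following proposition, which is proved in
subsection \ref{subsec:temp}.

\begin{proposition}\label{prop:temp}
Let $\xi$ be a $G$-invariant distribution on $X$. If $c$ is bounded on
$\Supp\xi$, then $\xi$ is tempered.
\end{proposition}

\subsection{Reduction to Theorem \ref{thm:lin}}

Let $\xi$ be a $G$-invariant distribution on $\GL_{n+1}(F)$, and let
$f\in C_c^\infty(\GL_{n+1}(F))$. One coordinate of $c(x)$ is $\pm\det x$. Choose
$\theta\in C_c^\infty(F^{2n+1})$ which equals $1$ on the compact set
$c(\Supp f)$, and whose support does not meet the hyperplane where that
coordinate vanishes.

The support of $\theta\circ c$ is closed in $X$ and contained in $\GL_{n+1}(F)$.
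Hence the formula $\xi'(h):=\xi((\theta\circ c)h)$ defines a distribution $\xi'$
on $X$. It is $G$-invariant, and $c$ is bounded on its support. By Proposition
\ref{prop:temp} and Theorem \ref{thm:lin}, it is fixed by $\sigma$. Since
$\theta\circ c$ equals $1$ on the supports of $f$ and of $f^\sigma$, we obtain
$$
\xi(f)=\xi'(f)=\xi'(f^\sigma)=\xi(f^\sigma),
$$
which is Theorem A. \qed

\subsection{Proof of Proposition \ref{prop:temp}}\label{subsec:temp}

We need an elementary case of the Hilbert--Mumford criterion.

\begin{lemma}\label{lem:null}
If $x\in\cN$, then $0$ lies in the closure of $G\cdot x$.
\end{lemma}

\begin{proof}
We have $\det(z-x)=z^{n+1}$ and $\det(z-A)=z^n$. So $A$ is nilpotent, and the
formula
$$
\det(z-x)=\det(z-A)\bigl(z-\lambda-\phi(z-A)^{-1}v\bigr)
$$
shows that $\lambda=0$ and $\phi A^iv=0$ for all $i\geq0$. Let $U\subset F^n$ be
the span of the vectors $A^iv$. It is $A$-stable, contains $v$, and is
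annihilated by $\phi$.

Choose a basis $u_1,\dots,u_n$ of $F^n$ in which $A$ is strictly upper
triangular and such that $u_1,\dots,u_m$ is a basis of $U$. Then $x$ is strictly
upper triangular in the basis
$$
u_1,\dots,u_m,\ e_{n+1},\ u_{m+1},\dots,u_n
$$
of $F^{n+1}$. For $s>0$, let $g_s$ multiply the $j$-th vector of this basis by
$s^{m+1-j}$. It fixes $e_{n+1}$ and preserves $F^n$, so $g_s\in G$. Conjugation
by $g_s$ multiplies the $(i,j)$ entry by $s^{j-i}$. Hence $g_s\cdot x\to0$ as
$s\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:temp}]
\emph{Step 1. A partition of unity near infinity.}
Let $S\subset X$ be the unit sphere. By the lemma, the open sets
$S_g:=\{u\in S: |g\cdot u|<1/2\}$, for $g\in G$, cover the compact set
$\cN\cap S$. Choose $g_1,\dots,g_r\in G$ and smooth functions $\alpha_i$ on $S$,
supported in $S_{g_i}$, whose sum equals $1$ on an open neighborhood $W$ of
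$\cN\cap S$ in $S$. Let $\beta$ be a smooth function on $\R$ which equals $0$ on
$(-\infty,1]$ and $1$ on $[2,\infty)$. Put
$$
\psi_i(x):=\beta(|x|)\,\alpha_i(x/|x|),\qquad
\eta:=\Bigl(1-\sum_i\psi_i\Bigr)\xi .
$$
Each $\psi_i$ is smooth and vanishes for $|x|\leq1$, each of its derivatives is
bounded, and $|g_i\cdot x|\leq|x|/2$ on its support.

The distribution $\eta$ has compact support. Otherwise there would be points
$x_m\in\Supp\xi$ with $|x_m|\to\infty$ and $x_m/|x_m|\notin W$. Since the
sequence $c(x_m)$ is bounded, homogeneity gives $c(x_m/|x_m|)\to0$. A limit
point of $x_m/|x_m|$ would then lie in $\cN\cap S$ and outside $W$, which is
impossible.

\emph{Step 2. Halving the support.}
For $f\in C_c^\infty(X)$ put
$$
(Tf)(x):=\sum_i(\psi_if)(g_i^{-1}\cdot x).
$$
Since $\xi$ is $G$-invariant, $\xi(f)=\eta(f)+\xi(Tf)$. Let $k$ be the order of
$\eta$, and let $\|f\|_k$ be the supremum of the absolute values of the partial
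derivatives of $f$ of order at most $k$. There is a constant $C\geq2$ such that,
for all $f$,
$$
|\eta(f)|\leq C\|f\|_k\qquad\text{and}\qquad\|Tf\|_k\leq C\|f\|_k .
$$
If $f$ is supported in the ball $|x|\leq\rho$, then $Tf$ is supported in the
ball $|x|\leq\rho/2$, and $Tf=0$ if $\rho\leq1$. So for $j\geq 0$ and $f$
supported in the ball $|x|\leq2^j$ we have $T^{j+1}f=0$, and
\begin{equation}\label{eq:growth}
|\xi(f)|=\Bigl|\sum_{m=0}^j\eta(T^mf)\Bigr|\leq C^{j+2}\|f\|_k .
\end{equation}

\emph{Step 3. Summation.}
Take a dyadic partition of unity $1=\sum_{j\geq0}\chi_j$. Here $\chi_0$ is
supported in $|x|\leq1$, the function $\chi_j$ is supported in
$2^{j-2}\leq|x|\leq2^j$ for $j\geq1$, and the norms $\|\chi_j\|_k$ are bounded.
Choose $N$ with $2^N>C$. Applying \eqref{eq:growth} to each $\chi_jf$ and summing
a geometric series, we get
$$
|\xi(f)|\leq C'\max_{|\nu|\leq k}\ \sup_x\,(1+|x|)^N|\partial^\nu f(x)|
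$$
with $C'$ independent of $f$. Thus $\xi$ is tempered.
\end{proof}

\section{Reduction to the algebraic statement}\label{sec:red}
\setcounter{lemma}{0}

We now deduce Theorem \ref{thm:lin} from the following theorem, by the Gaussian
argument of \cite[\S3]{LXY}.

\begin{theorem}[algebraic statement]\label{thm:alg}
For every $p\in\cP^K$ we have $p-p^\sigma\in\fa$.
\end{theorem}

For $Y\in\Mat_n(F)$, the Lie algebra of $G$, put
$(L_Yf)(x):=\frac{d}{ds}\big|_{s=0}f(e^{sY}\cdot x)$. The operator $L_Y$ is a
linear vector field, so it preserves the homogeneous polynomials of each degree.
Put
$$
q_Y:=L_Y|x|^2=2\re\tr([Y,x]x^*)=2\re\tr(Y\mu).
$$
The functions $q_Y$ include the real and imaginary parts of all entries of
$\mu$. Hence every element of $\fa$ has the form $\sum_iq_{Y_i}p_i$ with
$p_i\in\cP$.

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Let $\xi$ be a $G$-invariant tempered distribution on $X$. Then so is
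$\xi^\sigma$. Define a linear functional on $\cP$ by
$$
\ell(p):=(\xi-\xi^\sigma)\bigl(p\,e^{-|x|^2}\bigr).
$$
By Theorem \ref{thm:Hermite}, it suffices to prove that $\ell=0$.

The functional $\ell$ is $K$-invariant and satisfies $\ell(p^\sigma)=-\ell(p)$.
Also, a $G$-invariant tempered distribution vanishes on the function
$L_Y(pe^{-|x|^2})=(L_Yp-q_Yp)e^{-|x|^2}$. Therefore
\begin{equation}\label{eq:lower}
\ell(q_Yp)=\ell(L_Yp)\qquad\text{for all }p\in\cP\text{ and }Y\in\Mat_n(F).
\end{equation}

Let $p$ be homogeneous of degree $m$, and assume by induction that $\ell$
vanishes in all degrees less than $m$. Averaging over $K$ does not change
$\ell(p)$, so we may assume $p\in\cP^K$. By Theorem \ref{thm:alg},
$p-p^\sigma=\sum_iq_{Y_i}p_i$. Since the $q_{Y_i}$ are quadratic forms, we may
take the $p_i$ homogeneous of degree $m-2$, the sum being empty if $m<2$. By
\eqref{eq:lower} and the induction hypothesis,
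$$
2\ell(p)=\ell(p-p^\sigma)=\sum_i\ell(L_{Y_i}p_i)=0. \qedhere
$$
\end{proof}

\section{Proof of the algebraic statement}\label{sec:alg}

\subsection{Generators of the invariants}

By a \emph{word} we mean a product of the matrices $A$ and $B$ in any order. The
empty product is allowed.

\begin{lemma}\label{lem:gen}
The algebra $\cP^K$ is generated by $\lambda$, $\bar\lambda$, the traces
$\tr w$ and the entries of the matrices $JwI$, where $w$ runs over all words.
\end{lemma}

\begin{proof}
This is the usual consequence of Theorem \ref{thm:FFT} for matrix invariants
(cf.\ \cite{Pro}). The coordinates $\lambda$ and $\bar\lambda$ are invariant and
may be set aside.

If $F=\C$, the remaining variables are the entries of $A,B,v,\phi^*,\phi,v^*$,
and they are algebraically independent. The group $K=\mathrm U(n)$ acts on $A,B$
by conjugation, on $v,\phi^*$ as on vectors, and on $\phi,v^*$ as on covectors.
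By polarization and Theorem \ref{thm:FFT}, the invariants are spanned by
complete contractions of copies of these tensors. If $F=\R$, the invariants of
$K=\mathrm O(n)$ are likewise spanned by complete contractions of copies of
$A,v,\phi$. In this case any two indices may be contracted, so the transposes
$A^t=B$, $v^t=v^*$ and $\phi^t=\phi^*$ appear as well.

In both cases a complete contraction is a product of closed cycles and open
chains. A cycle is the trace of a word $w$. A chain is one of $v^*wv$,
$v^*w\phi^*$, $\phi wv$, $\phi w\phi^*$, and up to sign these are the entries of
$JwI$.
\end{proof}

\begin{corollary}\label{cor:gen}
The image of $\cP^K$ in $\cP/\fa$ is generated by $\lambda$, $\bar\lambda$, the
traces $\tr(A^iB^j)$ and the entries of the matrices $JA^iB^jI$, where
$i,j\geq0$.
\end{corollary}

\begin{proof}
Over $\cP/\fa$ we have $BA=AB+IJ$. So for any words $w_1,w_2$,
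\begin{align*}
\tr(w_1BAw_2)&=\tr(w_1ABw_2)+\tr(Jw_2w_1I),\\
Jw_1BAw_2I&=Jw_1ABw_2I+(Jw_1I)(Jw_2I).
\end{align*}
Thus interchanging two adjacent letters of $w$ changes $\tr w$ and $JwI$ only by
polynomials in the generators attached to shorter words. Finitely many
interchanges bring $w$ to the form $A^iB^j$, and the corollary follows by
induction on the length of $w$.
\end{proof}

\subsection{Reduction to the Key Lemma}

It remains to see how $\sigma$ acts on these generators. This is settled by the
following identity.

\begin{lemma}[Key Lemma]\label{lem:key}
Let $A,B,I,J$ be matrices of sizes $n\times n$, $n\times n$, $n\times2$ and
$2\times n$ over a commutative ring $R$. If $[A,B]+IJ=0$, then for all
$i,j\geq0$
$$
JA^iB^jI=-\adj(JB^jA^iI).
$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
We apply $\sigma$ to matrices over $\cP$ entry by entry. From
$A^\sigma=A^t$, $v^\sigma=\phi^t$, $\phi^\sigma=v^t$ and the conjugate
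transposes of these relations we get
$$
A^\sigma=A^t,\qquad B^\sigma=B^t,\qquad I^\sigma=J^t\eps,\qquad
J^\sigma=\eps I^t .
$$
Since $\eps^2=-1$, it follows that $\mu^\sigma=-\mu^t$. Hence $\sigma$ preserves
$\fa$ and induces an automorphism of the algebra $\cP/\fa$.

This automorphism fixes $\lambda$ and $\bar\lambda$. It fixes $\tr(A^iB^j)$,
because $(A^iB^j)^\sigma=(B^jA^i)^t$. Finally,
$$
(JA^iB^jI)^\sigma=\eps I^t(B^jA^i)^tJ^t\eps=\eps\,(JB^jA^iI)^t\eps
=-\adj(JB^jA^iI).
$$
By the Key Lemma for $R=\cP/\fa$, the right hand side equals $JA^iB^jI$ modulo
$\fa$. So $\sigma$ fixes every generator listed in Corollary \ref{cor:gen}, and
therefore it fixes every element of the image of $\cP^K$ in $\cP/\fa$.
\end{proof}

\subsection{Proof of the Key Lemma}

We work over the ring of formal power series $R[[y,z]]$. The matrices
$a:=1-yA$ and $b:=1-zB$ are invertible, and the hypothesis gives
$$
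ba-ab=yz\,IJ .
$$
Consider the $2\times2$ matrices
$$
M:=1+yz\,J(ab)^{-1}I,\qquad M':=1-yz\,J(ba)^{-1}I .
$$
They are inverse to each other, since
$$
MM'=1+yz\,J\Bigl((ab)^{-1}-(ba)^{-1}-(ab)^{-1}(ba-ab)(ba)^{-1}\Bigr)I=1 .
$$
By the identity $\det(1+PQ)=\det(1+QP)$ for rectangular matrices,
$$
\det M=\det\bigl(1+yz\,(ab)^{-1}IJ\bigr)=\det\bigl((ab)^{-1}ba\bigr)=1 .
$$
Therefore $M'=\adj M$. As $\adj$ is linear and fixes $1$, and $yz$ is not a zero
divisor, this means that
$$
J(ba)^{-1}I=-\adj\bigl(J(ab)^{-1}I\bigr).
$$
Now $(ba)^{-1}=\sum_{i,j}y^iz^jA^iB^j$ and $(ab)^{-1}=\sum_{i,j}y^iz^jB^jA^i$.
Comparing the coefficients of $y^iz^j$ proves the Key Lemma, and with it
Theorem A. \qed

\appendix

\section{Theorem A implies Theorem B}\label{app:B}
\setcounter{lemma}{0}

This step is standard, and we have nothing to add to it. The method goes back to
Gelfand and Kazhdan \cite{GK}, and an archimedean version is given in
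\cite[\S2]{AGS}. We quote it in the following general form.

\begin{theorem}[{\cite[Corollary 2.5]{SZGK}}]\label{thm:GK}
Let $H$ be a real reductive group, $H'$ a closed reductive subgroup, and
$\sigma$ a continuous anti-automorphism of $H$ with $\sigma(H')=H'$. Suppose
that $\sigma$ fixes every tempered generalized function on $H$ which is
invariant under conjugation by $H'$. Then, for all irreducible
Casselman--Wallach representations $\pi$ of $H$ and $\pi'$ of $H'$, the
$H'$-invariant continuous bilinear forms on $\pi\times\pi'$ form a space of
dimension at most one.
\end{theorem}

\begin{proof}[Proof of Theorem B]
Take $H=\GL_{n+1}(F)$, $H'=\GL_n(F)$ and $\sigma(x)=x^t$. A Haar measure on $H$
is invariant under conjugation and transposition, and it identifies the tempered
generalized functions with a subspace of the distributions. So Theorem A gives
the hypothesis of Theorem \ref{thm:GK}.

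Let $\widetilde\tau$ be the contragredient of $\tau$, which is again an
irreducible Casselman--Wallach representation. Sending $\Phi$ to the form
$(u,u')\mapsto\langle\Phi u,u'\rangle$ embeds $\Hom_{H'}(\pi,\tau)$ into the
space of $H'$-invariant continuous bilinear forms on $\pi\times\widetilde\tau$.
By Theorem \ref{thm:GK}, that space has dimension at most one.
\end{proof}

\end{document}
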